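\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\AA{\mathcal{A}}
\def\CC{\mathcal{C}}
\def\DD{\mathcal{D}}
\def\EE{\mathcal{E}}
\def\GG{\mathcal{G}}
\def\MM{\mathcal{M}}
\def\NN{\mathcal{N}}
\def\PP{\mathcal{P}}
\def\QQQ{\mathcal{Q}}
\def\RR{\mathcal{R}}
\def\TT{\mathcal{T}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\id{\mathsf{id}}
\def\Hom{\mathsf{Hom}}
\def\map{\mathsf{map}}
\def\Tot{\mathsf{Tot}}
\def\Spc{\mathsf{Spc}}
\def\Sp{\mathsf{Sp}}
\def\Ab{\mathsf{Ab}}
\def\Ho{\mathsf{Ho}}

\begin{document}

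\title{Bousfield localization as an iterated codensity $\infty$-monad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The completion of an $\infty$-monad is again an $\infty$-monad, so completion can be iterated transfinitely. We prove that, for every accessible $\infty$-monad on a presentable $\infty$-category, the iteration converges on each object to the Bousfield localization. In particular, for any ring spectrum $U$, the iterated $U$-completion of a space is its $U_*$-localization. For any homology theory, the local spaces are exactly the limits of transfinite towers of principal fibrations of an explicit kind. This extends the Dror--Dwyer theorem from ordinary homology to all homology theories. The proofs rest on a convergence theorem for long inverse towers, which needs no large cardinal axioms. The same theorem shows that every conservative left adjoint between presentable $\infty$-categories is a transfinite composite of comonadic functors. Its proof also gives Brown representability for the dual in the derived category of every Grothendieck category and in every homological localization of spectra.
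\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{Main results}

A ring spectrum $U$ gives two ways to extract from a space the information seen by $U$-homology. Bousfield's localization $L_U$ \cite{Bou75} has the right universal property, but it is constructed by attaching cells along all small homology equivalences, and the construction says little about the result. The completion $U_\infty=\Tot\,U^\bullet$ \cite{BK,BT00,Bou03} is an explicit limit of infinite loop spaces of $U$-modules, and is the target of the unstable Adams spectral sequence. However, it often has the wrong homology. This happens for a wedge of two circles and rational homology \cite{IM}, and for certain spheres and $K$-theory \cite{BT26}.

Dror Farjoun and Ivanov \cite{FI} proved that the completion $\widehat\MM=\Tot\,\MM^\bullet$ of any $\infty$-monad $\MM$ is a codensity $\infty$-monad. It can therefore be completed again, and we obtain a tower of $\infty$-monads indexed by all ordinals:
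\begin{equation}
\MM^{(0)}=\MM,\qquad \MM^{(\alpha+1)}=\widehat{\MM^{(\alpha)}},\qquad
\MM^{(\gamma)}=\lim_{\alpha<\gamma}\MM^{(\alpha)}\quad\text{for limit }\gamma .
\end{equation}
We prove that this process always ends at the localization. Let $L_\MM$ denote the localization with respect to the morphisms inverted by $\MM$.

\begin{theorem*}[Th.~\ref{th:iterated}]
Let $\MM$ be an accessible $\infty$-monad on a presentable $\infty$-category. For every object $X$ and all sufficiently large $\alpha$,
\[
\MM^{(\alpha)}(X)\simeq L_\MM(X).
\]
The local objects form the smallest full subcategory that contains the objects admitting an $\MM$-algebra structure and is closed under small limits.
\end{theorem*}

For spaces, we bound the length of the iteration and describe the local objects. Given a spectrum $E$, let $Z_n(E)$ be the infinite loop space representing the functor $\Hom(E_n(-),\QQ/\ZZ)$.

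\begin{theorem*}[Th.~\ref{th:U}, Th.~\ref{th:principal}]
\
\begin{itemize}
\item[(a)] Let $U$ be a ring spectrum and $X$ be a space. If $\theta$ is an infinite cardinal bounding the sizes of $X$ and $\pi_*U$, then $U^{(\alpha)}(X)\simeq L_U(X)$ for all $\alpha\geq\beth_\omega(\theta)$.
\item[(b)] Let $E$ be any spectrum. A space is $E_*$-local if and only if it is the limit of a continuous transfinite tower $(P_\alpha)$ in which $P_0=*$ and each $P_{\alpha+1}$ is the homotopy fiber of a map from $P_\alpha$ to a product of spaces $Z_n(E)$.
\end{itemize}
\end{theorem*}

\noindent There are no connectivity, nilpotence or finiteness assumptions, either on the space or on the homology theory. For example, every $K(n)_*$-local space is assembled by principal fibrations from the spaces of the $\Omega$-spectrum of $K(n)$.

The method also reconstructs the whole category of local objects. The Barr--Beck--Lurie theorem says that a conservative left adjoint is comonadic provided that it preserves certain totalizations. We show that the proviso can be dropped if the passage to coalgebras is iterated.

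\begin{theorem*}[Th.~\ref{th:descent}]
Let $F:\CC\to\EE$ be a conservative left adjoint between presentable $\infty$-categories, and let $(\EE_\alpha)$ be the tower of iterated categories of coalgebras, with $\EE_0=\EE$. Then $\CC\simeq\lim_\alpha\EE_\alpha$.
\end{theorem*}

Finally, we give an application in the stable setting. A triangulated category satisfies \emph{Brown representability for the dual} if every product-preserving homological functor from it to abelian groups is corepresentable.

\begin{theorem*}[Th.~\ref{th:brown}, Cor.~\ref{cor:brown}]
Brown representability for the dual holds in the derived category of every Grothendieck category, and in the homotopy category of $E_*$-local spectra for every spectrum $E$.
\end{theorem*}

All these results come from one principle (Theorem~\ref{th:convergence}). Suppose that a conservative functor $F$ preserves filtered colimits, and that each step of a long inverse tower $(P_\alpha)$ contracts $F(P_\alpha)$ onto a fixed retract $A$. Then $F(P_\gamma)\simeq A$ for arbitrarily large $\gamma$, although $F$ need not preserve any limits.

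The proof starts from an analogy with Ulm's filtration $p^\beta B$ of an abelian group, which must stop decreasing and then consists of divisible elements. We filter the maps $K\to P_\alpha$ from objects of bounded size according to how far they lift in the tower. Where this filtration pauses, a liftable map can be ``divided'' indefinitely, and so it factors through an object on which $F$ has the value $A$. Countably many such pauses suffice to identify the inverse limit.

\subsection{Earlier work}

For ordinary homology with coefficients in $\ZZ/p$ or a subring of $\QQ$, Dror and Dwyer \cite{DD} constructed a transfinite tower converging to the localization. Their proof relies on Bousfield's algebraic description of local spaces in terms of homotopy groups \cite{Bou75,Bou77}, which has no known counterpart for a general homology theory. Towers for generalized homology were studied by Dror Farjoun \cite{DF00}. The device of killing relative homology one step at a time comes from \cite{DD,DF00}. Our contribution is the proof of convergence.

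For ordinary categories, the iterated completion is due to Fakir \cite{Fak}, and the tower of coalgebras to Applegate and Tierney \cite{AT}. Fakir's tower is a decreasing chain of subobjects, so it stops in any well-powered category. This argument is not available for $\infty$-categories, where the projection from a totalization is not a monomorphism. Yanovski \cite{Yan} proved the convergence of the tower of \emph{algebras} associated with a right adjoint between presentable $\infty$-categories, and discussed its relation to homology localization. His tower is governed by colimits. The one considered here is governed by limits, and is not covered by duality, because the opposite of a presentable $\infty$-category is almost never presentable.

Reflectivity of subcategories closed under limits has been obtained from large cardinal axioms \cite{CGR,CG}, and in full generality it is equivalent to the weak Vop\v{e}nka principle \cite{CG}. Our results use no such axioms.

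Brown representability for the dual was proved by Neeman \cite{Nee98} for compactly generated categories (see also \cite{Kra}). For derived categories, Modoi \cite{Mod} proved it assuming that the derived functors of products vanish above a fixed degree. That assumption makes the countable tower of truncations converge, which fails in general \cite{Nee11}. To our knowledge, the case of an arbitrary Grothendieck category was open.

\subsection{Further implications and developments}

Theorem~\ref{th:iterated} applies to the other settings proposed in \cite{FI}, namely $G$-spaces and Goodwillie calculus. In the latter, it identifies the functors that can be built from polynomial functors by limits. It also shows that the hypercomplete objects of an $\infty$-topos are generated under limits by the truncated ones (Corollary~\ref{cor:examples}). Another consequence of the method is that $E_*$-local spaces satisfy the adjoint functor theorem with no accessibility hypothesis (Corollary~\ref{cor:aft}).

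We do not claim that the bound $\beth_\omega(\theta)$ is optimal. Nor do we decide whether, for a given $U$, a single ordinal works for all spaces.

\subsection{Conventions}

We follow \cite{HTT,HA}. Universes serve only as a language for large categories, and all ordinals are small. A ring spectrum is an $\mathbb E_1$-ring, and the homology of spaces is unreduced. A \emph{tower} $(P_\alpha)$ is a contravariant functor on an ordinal or on the class of all ordinals. It is \emph{continuous} if $P_\gamma\simeq\lim_{\alpha<\gamma}P_\alpha$ for every nonzero limit ordinal $\gamma$ in its domain. Lifts and factorizations are understood up to homotopy. The \emph{size} of a space is the least infinite cardinality of a simplicial set representing it.

\tableofcontents

\section{\bf Convergence of long towers}

In this section we prove the convergence theorem on which the rest of the paper is based. Throughout the section,
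\begin{equation}
F:\CC\longrightarrow\EE
\end{equation}
is a conservative functor between presentable $\infty$-categories that preserves filtered colimits, and $A$ is an object of $\EE$. The category $\EE$ may be an ordinary category, so $F$ may be a homology theory. We fix an uncountable regular cardinal $\kappa$ such that $\CC$ is $\kappa$-compactly generated, $A$ is $\kappa$-compact, and $F$ preserves $\kappa$-compact objects. Such cardinals exist because $F$ is accessible (see \cite[\S5.4.2]{HTT} and \cite[Th.~2.19]{AR}).

\subsection{Realizations}

An \emph{object over $A$} is an object $P$ of $\CC$ with a homotopy class of morphisms $r_P:F(P)\to A$. Given a morphism $q:Q\to P$, we always regard $Q$ as an object over $A$ by means of $r_Q=r_P\circ F(q)$.

\begin{definition}
Let $P$ be an object over $A$, and let $q:Q\to P$ be a morphism.
\begin{itemize}
\item[(a)] $P$ is a \emph{realization} if $r_P$ is an equivalence.
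\item[(b)] $q$ is \emph{contracting} if there is a morphism $s:A\to F(P)$ such that
\[
r_P\circ s\simeq\id_A,\qquad F(q)\simeq s\circ r_Q .
\]
\item[(c)] $q$ is \emph{tame} if, for every morphism $K\to Q$ from a $\kappa$-compact object, the composite $K\to P$ factors through a $\kappa$-compact realization $Y\to P$.
\end{itemize}
\end{definition}

Since $F$ is conservative, a morphism between realizations over the same object $P$ is an equivalence.

\begin{lemma}\label{lemma:tame}
Let $P$ be an object over $A$, and let $Q'\to Q\to P$ be morphisms, the first of which is contracting. Assume that every morphism from a $\kappa$-compact object to $P$ that lifts to $Q$ also lifts to $Q'$. Then $Q\to P$ is tame.
\end{lemma}

\begin{proof}
Let $s:A\to F(Q)$ be as in the definition of a contracting morphism. Let $x_0:K_0\to P$ be a morphism from a $\kappa$-compact object that lifts to $Q$. We construct $\kappa$-compact objects $K_n$, morphisms $x_n:K_n\to P$ that lift to $Q$, and morphisms $i_n:K_n\to K_{n+1}$ and $s_{n+1}:A\to F(K_{n+1})$ such that
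\begin{equation}\label{eq:division}
x_{n+1}i_n\simeq x_n,\qquad r_{n+1}s_{n+1}\simeq\id_A,\qquad F(i_n)\simeq s_{n+1}r_n,
\end{equation}
where $r_n=r_PF(x_n)$.

Suppose that $x_n$ is given. By assumption it lifts to $Q'$. Let $y:K_n\to Q'\to Q$ be the resulting lift to $Q$, which need not be the lift we started with. Then $F(y)\simeq sr_n$. Write $Q$ as a $\kappa$-filtered colimit of $\kappa$-compact objects $Q_j$, so that $F(Q)$ is the colimit of the $F(Q_j)$. Since $K_n$ and $A$ are $\kappa$-compact, there is an index $j$ such that $y$ and $s$ lift to
\[
i_n:K_n\to Q_j,\qquad s_{n+1}:A\to F(Q_j).
\]
The morphisms $F(i_n)$ and $s_{n+1}r_n$ become homotopic in $F(Q)$. Since $F(K_n)$ is $\kappa$-compact, we can increase $j$ so that they are homotopic in $F(Q_j)$. Put $K_{n+1}=Q_j$, and let $x_{n+1}$ be the composite $Q_j\to Q\to P$. Then $r_{n+1}s_{n+1}\simeq r_Qs\simeq\id_A$, and \eqref{eq:division} holds.

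Let $Y$ be the colimit of the sequence $(K_n,i_n)$. It is $\kappa$-compact, because $\kappa$ is uncountable. The morphisms $x_n$ extend to a morphism $Y\to P$. By \eqref{eq:division}, $F(Y)$ is the colimit of the sequence
\[
A\xrightarrow{s_1}F(K_1)\xrightarrow{r_1}A\xrightarrow{s_2}F(K_2)\xrightarrow{r_2}A\longrightarrow\cdots,
\]
in which every composite $A\to A$ is an equivalence. Hence $A\to F(K_1)\to F(Y)$ is an equivalence. Its composite with $r_Y$ is $r_1s_1\simeq\id_A$. Therefore $Y$ is a realization, and $x_0$ factors through it.
\end{proof}

\begin{lemma}\label{lemma:limit}
Let $P_0$ be an object over $A$, and let $\cdots\to P_2\to P_1\to P_0$ be a sequence of tame morphisms. Then $P=\lim_nP_n$ is a realization.
\end{lemma}

\begin{proof}
We first construct a morphism from a realization to $P$, and then prove that it is an equivalence.

Applying tameness to the initial object, we obtain a $\kappa$-compact realization $X_n\to P_n$ for each $n$. The composite
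\[
X_{n+1}\sqcup X_{n+2}\longrightarrow P_{n+1}\longrightarrow P_n
\]
factors through a realization $Y\to P_n$. Both $X_{n+1}\to Y$ and $X_{n+2}\to Y$ are morphisms between realizations, so they give an equivalence $X_{n+1}\simeq X_{n+2}$ over $P_n$. Put $X=X_1$, and let $u_n$ be the composite $X\simeq X_{n+1}\to P_{n+1}\to P_n$. Then $u_{n+1}$ is a lift of $u_n$. Choosing homotopies, we obtain a morphism $u:X\to P$ from a $\kappa$-compact realization.

It remains to prove that, for every $\kappa$-compact object $C$ and every morphism $y:C\to P$, the fiber of $\map_\CC(C,X)\to\map_\CC(C,P)$ over $y$ is contractible. This fiber is the limit of the spaces
\[
\Phi_n=\map_{\CC_{/P_n}}(C,X).
\]
By Lemma~\ref{lemma:appendix} in the appendix, it suffices to show that, for every map $S\to\Phi_{n+1}$ from a finite space, possibly empty, the composite $S\to\Phi_n$ factors through a point.

Such a map is a morphism $S\otimes C\to X$ over $P_{n+1}$. Form the pushout
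\[
K=X\sqcup_{S\otimes C}C
\]
in $\CC_{/P_{n+1}}$. The object $K$ is $\kappa$-compact, so it admits a morphism over $P_n$ to a realization $Y$. The composite $X\to K\to Y$ is an equivalence. Hence $X\to K$ has a retraction in $\CC_{/P_n}$. It follows that $S\otimes C\to X$ factors through the projection $S\otimes C\to C$ in $\CC_{/P_n}$, which is the required statement.
\end{proof}

\subsection{The convergence theorem}

\begin{theorem}\label{th:convergence}
Let $(P_\alpha)$ be a continuous tower in $\CC$ indexed by all ordinals. Assume that $P_0$ is an object over $A$, and that every morphism $P_{\alpha+1}\to P_\alpha$ is contracting. Then the following holds.
\begin{itemize}
\item[(a)] $P_\gamma$ is a realization for arbitrarily large $\gamma$.
\item[(b)] Let $\lambda$ be an infinite cardinal such that, for each $\alpha<\lambda$, there are fewer than $\lambda$ equivalence classes of morphisms from $\kappa$-compact objects to $P_\alpha$. Then $P_\gamma$ is a realization for some $\gamma\leq\lambda$.
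\end{itemize}
\end{theorem}

\begin{proof}
(a) Fix $\alpha$. The equivalence classes of morphisms from $\kappa$-compact objects to $P_\alpha$ form a set. For $\beta\geq\alpha$, let $D_\beta$ be the subset of those that lift to $P_\beta$. These subsets decrease with $\beta$, so $D_\beta=D_{\beta+1}$ for some $\beta$. By Lemma~\ref{lemma:tame}, the morphism $P_\beta\to P_\alpha$ is tame. Put $\alpha'=\beta+1$. Then $\alpha'>\alpha$, and $P_{\alpha'}\to P_\alpha$ is tame as well.

Starting from any $\alpha_0$, put $\alpha_{n+1}=\alpha_n'$ and $\gamma=\sup_n\alpha_n$. By continuity, $P_\gamma\simeq\lim_nP_{\alpha_n}$. This is a realization by Lemma~\ref{lemma:limit}.

(b) A set with fewer than $\lambda$ elements has no strictly decreasing chain of subsets of length $\lambda$. So for $\alpha<\lambda$ we can choose $\alpha'<\lambda$. Starting from $\alpha_0=0$, we obtain $\gamma\leq\lambda$.
\end{proof}

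In Section~\ref{section:representability} no long tower is available, and we use the following variant of the first step of this proof.

\begin{lemma}\label{lemma:class}
Let $P$ be an object over $A$, and let $\QQQ$ be a class of morphisms with target $P$. Assume that:
\begin{enumerate}
\item for every set of members of $\QQQ$, some member of $\QQQ$ factors through all of them;
\item for every member $Q\to P$, there is a contracting morphism $Q'\to Q$ such that the composite $Q'\to P$ is a member.
\end{enumerate}
Then $\QQQ$ contains a tame morphism.
\end{lemma}

\begin{proof}
Consider the equivalence classes of morphisms from $\kappa$-compact objects to $P$ that fail to lift along some member of $\QQQ$. Choose one such member for each class, and let $Q\to P$ be a member that factors through all the chosen ones. A morphism from a $\kappa$-compact object that lifts to $Q$ then lifts along every member of $\QQQ$. Now apply (2) and Lemma~\ref{lemma:tame}.
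\end{proof}

\section{\bf Iterated \texorpdfstring{$\infty$}{infinity}-monad completion}

In this section we define the tower of iterated completions and prove that it converges to the localization (Theorem~\ref{th:iterated}).

\subsection{Localizations}\label{subsec:localizations}

Let $F:\CC\rightleftarrows\EE:G$ be an adjunction between presentable $\infty$-categories, and let $\MM=GF$ be its $\infty$-monad. Every accessible $\infty$-monad on a presentable $\infty$-category arises in this way, because its $\infty$-category of algebras is presentable \cite{HM}.

The functors $F$ and $\MM$ invert the same morphisms, since $F$ is a retract of $FGF$. These morphisms form a strongly saturated class of small generation. Hence they are exactly the morphisms inverted by an accessible localization $L=L_\MM$ \cite[Prop.~5.5.4.15, Prop.~5.5.4.16]{HTT}. The subcategory $L\CC$ of local objects is presentable and closed under limits in $\CC$. It contains the values of $G$. The restriction
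\begin{equation}\label{eq:restriction}
F:L\CC\longrightarrow\EE
\end{equation}
is a conservative left adjoint, so the results of the previous section apply to it.

\subsection{Definition of the tower}

The codensity $\infty$-monad of a full subcategory $\DD\subseteq\CC$, if it exists, is given by
\[
T_\DD(X)=\lim(\DD_{X/}\to\CC).
\]
For an $\infty$-monad $\NN$, let $\RR(\NN)$ be the full subcategory of retracts of values of $\NN$. We use two theorems of \cite{FI}.
\begin{itemize}
\item[(T1)] $T_\DD$ has a canonical $\infty$-monad structure. It is terminal among the coaugmented functors whose coaugmentation is an equivalence on $\DD$.
\item[(T2)] For any $\infty$-monad $\NN$ on an $\infty$-category with totalizations, $T_{\RR(\NN)}$ exists and is equivalent to $\widehat\NN=\Tot\,\NN^\bullet$ as a coaugmented functor.
\end{itemize}

\begin{definition}
Put $\MM^{(0)}=\MM$ and, for $\alpha\geq1$,
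\begin{equation}
\DD_\alpha=\bigcup_{\beta<\alpha}\RR(\MM^{(\beta)}),\qquad \MM^{(\alpha)}=T_{\DD_\alpha}.
\end{equation}
\end{definition}

Let us check that these $\infty$-monads exist and agree with those of the introduction. Since $\MM^{(\alpha)}$ preserves the objects of $\DD_\alpha$, we have $\DD_{\alpha+1}=\RR(\MM^{(\alpha)})$. So $\MM^{(\alpha+1)}$ is the completion of $\MM^{(\alpha)}$ by (T2). For a limit ordinal $\gamma$, the category $(\DD_\gamma)_{X/}$ is the increasing union of the categories $(\DD_\alpha)_{X/}$. Hence the limit over it exists and equals $\lim_{\alpha<\gamma}\MM^{(\alpha)}(X)$. Restriction of limits makes $(\MM^{(\alpha)})_{\alpha\geq1}$ a continuous tower of coaugmented functors.

\subsection{Convergence to the localization}

\begin{theorem}\label{th:iterated}
Let $\MM$ be an accessible $\infty$-monad on a presentable $\infty$-category $\CC$.
\begin{itemize}
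\item[(a)] For every object $X$ there is an ordinal $\gamma$ such that $\MM^{(\alpha)}(X)\simeq L_\MM(X)$ under $X$ for all $\alpha\geq\gamma$.
\item[(b)] $L_\MM\CC$ is the smallest full subcategory of $\CC$ that contains the objects admitting an $\MM$-algebra structure and is closed under small limits.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By induction, all objects of $\DD_\alpha$ are local. Thus $P_\alpha=\MM^{(\alpha)}(X)$, $\alpha\geq1$, is a continuous tower in $L\CC$. Let
\[
\pi:\MM^{(\alpha)}\longrightarrow\MM^{(1)}=\Tot\,\MM^\bullet\longrightarrow\MM
\]
be the projection, which is a morphism of coaugmented functors. Put $A=F(X)$. The morphisms $r_\alpha:F(P_\alpha)\to A$ adjoint to $\pi_X$ make $(P_\alpha)$ a tower over $A$.

We claim that $q:P_{\alpha+1}\to P_\alpha$ is contracting. Write $\NN=\MM^{(\alpha)}$ and $P=P_\alpha$, and let $j:X\to P$ be the coaugmentation. By (T1), there is only one morphism of coaugmented functors $\MM^{(\alpha+1)}\to\NN$ up to homotopy. So $q$ is the projection $\Tot\,\NN^\bullet(X)\to\NN(X)$, and it equalizes the first two cofaces:
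\[
\eta^\NN_P\circ q\simeq\NN(j)\circ q .
\]
Composing with $\pi_P:\NN(P)\to GF(P)$ and using the naturality of $\pi$, we obtain
\[
\eta^\MM_P\circ q\simeq GF(j)\circ\pi_X\circ q .
\]
By adjunction this says that $F(q)\simeq F(j)\circ r_{\alpha+1}$. Moreover, $r_\alpha\circ F(j)$ is adjoint to $\pi_X\circ j\simeq\eta^\MM_X$, so it is the identity of $A$. Hence $q$ is contracting, with $s=F(j)$.

By Theorem~\ref{th:convergence} applied to \eqref{eq:restriction}, some $r_\gamma$ is an equivalence. Then $F$ inverts $X\to P_\gamma$, and so $P_\gamma\simeq L(X)$. For $\alpha>\gamma$, the object $L(X)$ lies in $\DD_\alpha\subseteq L\CC$. Therefore $X\to L(X)$ is an initial object of $(\DD_\alpha)_{X/}$, and $P_\alpha\simeq L(X)$.

(b) An object $Y$ with an $\MM$-algebra structure is a retract of $\MM(Y)$, so it is local. Conversely, suppose that a full subcategory contains the values of $\MM$ and is closed under small limits. By induction it contains the values of every $\MM^{(\alpha)}$. By (a), it contains all local objects.
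\end{proof}

\begin{corollary}\label{cor:examples}
\
\begin{itemize}
\item[(a)] In an $\infty$-topos, the closure of the truncated objects under small limits is the subcategory of hypercomplete objects.
\item[(b)] Among functors from finite pointed spaces to pointed spaces or to spectra, the closure of the polynomial functors under small limits consists of the functors that are local with respect to all maps inducing an equivalence of Taylor towers.
\end{itemize}
\end{corollary}

\begin{proof}
Given accessible localizations $L_n$ of $\CC$, the functor $F=(L_n)_n:\CC\to\prod_nL_n\CC$ is a left adjoint, with $\infty$-monad $\prod_nL_n$. By Theorem~\ref{th:iterated}, the closure of $\bigcup_nL_n\CC$ under small limits consists of the objects local with respect to the morphisms inverted by every $L_n$. For (a), take the truncations $\tau_{\leq n}$, which jointly invert exactly the $\infty$-connective morphisms. For (b), take the $n$-excisive approximations \cite[Th.~6.1.1.10]{HA}.
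\end{proof}

\section{\bf Homology localizations of spaces}

In this section we specialize to spaces. We first estimate the length of the iterated $U$-completion, and then describe the local spaces of an arbitrary homology theory.

\subsection{The iterated \texorpdfstring{$U$}{U}-completion}

Let $U$ be a ring spectrum. The functor $F(X)=U\otimes\Sigma^\infty_+X$ from spaces to left $U$-modules is a left adjoint. We denote its $\infty$-monad by the same letter:
\begin{equation}
U(X)=\Omega^\infty(U\otimes\Sigma^\infty_+X).
\end{equation}
The associated localization is Bousfield's $L_U$, and $U^{(1)}$ is the completion $U_\infty$. Recall that $\beth_\omega(\theta)$ is the supremum of the cardinals $\theta,2^\theta,2^{2^\theta},\dots$.

\begin{theorem}\label{th:U}
Let $\theta$ be an infinite cardinal with $|\pi_*U|\leq\theta$, and let $X$ be a space of size at most $\theta$. Then $U^{(\alpha)}(X)\simeq L_U(X)$ for all $\alpha\geq\beth_\omega(\theta)$.
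\end{theorem}

\begin{proof}
Put $\kappa=\theta^+$ and $\lambda=\beth_\omega(\theta)$. In view of the proof of Theorem~\ref{th:iterated}, it suffices to check the assumption of Theorem~\ref{th:convergence}(b).

A space is $U_*$-local as soon as it is local with respect to the $U_*$-equivalences between spaces of size at most $\theta$ \cite[\S11]{Bou75}. Hence $L_U\Spc$ is $\kappa$-compactly generated, and its $\kappa$-compact objects are retracts of spaces $L_U(K)$ with $K$ of size at most $\theta$. The functor $F$ sends these objects, and $X$, to $\kappa$-compact modules. So $\kappa$ has the required properties. By the small object argument, the $\kappa$-compact objects of $L_U\Spc$ have size at most $2^\theta$.

Let $\alpha<\lambda$, and put $\rho=\max(\theta,|\alpha|)$. The class of spaces of size at most $2^\rho$ is preserved by $U$ and is closed under limits of diagrams of size at most $\rho$. By induction on $\beta\leq\alpha$, it is preserved by $U^{(\beta)}$. Thus $U^{(\alpha)}(X)$ has size at most $2^\rho$. There are at most $2^{2^\rho}<\lambda$ equivalence classes of maps to it from spaces of size at most $2^\theta$.
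\end{proof}

\subsection{Towers of principal fibrations}

Let $E$ be any spectrum, and let $IE$ be its Brown--Comenetz dual. Thus
\begin{equation}\label{eq:BC}
[Y,\Sigma^nIE]\cong\Hom(E_n(Y),\QQ/\ZZ)
\end{equation}
for every spectrum $Y$. The spaces $Z_n(E)=\Omega^\infty\Sigma^nIE$, $n\in\ZZ$, are $E_*$-local. We call a map $P'\to P$ an \emph{$E$-principal fibration} if it is the homotopy fiber of a map from $P$ to a product of spaces $Z_n(E)$.

It costs nothing to work over a base. A map $P\to B$ is called \emph{$E_*$-local} if it is right orthogonal to all $E_*$-equivalences. The $E_*$-local maps with target $B$ are the local objects associated with the left adjoint $E\otimes\Sigma^\infty_+:\Spc_{/B}\to\Sp$.

\begin{theorem}\label{th:principal}
Every map of spaces $X\to B$ factors as an $E_*$-equivalence $X\to P_\gamma$ followed by the projection $P_\gamma\to P_0=B$ of a continuous tower $(P_\alpha)_{\alpha\leq\gamma}$ of $E$-principal fibrations. A map is $E_*$-local if and only if it is the projection of such a tower.
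\end{theorem}

\begin{proof}
A map between local spaces is local, and local maps are closed under pullbacks, composition and limits. So the projection of a continuous tower of $E$-principal fibrations is local.

We construct a tower under $X$, starting from $P_0=B$ and taking limits at limit ordinals. Given $P_\alpha$, let $C_\alpha$ be the cofiber of $X_+\to(P_\alpha)_+$. By \eqref{eq:BC}, the set of all homomorphisms $E_n(P_\alpha,X)\to\QQ/\ZZ$, $n\in\ZZ$, defines a pointed map from $C_\alpha$ to a product $Z$ of spaces $Z_n(E)$. Let $P_{\alpha+1}$ be the homotopy fiber of $P_\alpha\to C_\alpha\to Z$. The canonical null-homotopy on $X$ defines a lift $X\to P_{\alpha+1}$.

The tautological null-homotopy on $P_{\alpha+1}$ restricts to the canonical one on $X$. Hence the composite $C_{\alpha+1}\to C_\alpha\to Z$ is null. Since $\QQ/\ZZ$ is a cogenerator, the homomorphism
\begin{equation}\label{eq:relative}
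E_*(P_{\alpha+1},X)\longrightarrow E_*(P_\alpha,X)
\end{equation}
is zero.

Put $A=E_*(X)$, and let $s_\alpha:A\to E_*(P_\alpha)$ be the induced homomorphism. By \eqref{eq:relative} and the long exact sequences of the pairs, $s_\alpha$ is injective for $\alpha\geq1$, and the image of $E_*(P_{\alpha+1})\to E_*(P_\alpha)$ is $s_\alpha(A)$. In particular, $E_*(P_2)\to E_*(P_1)$ has the form $s_1r$ for a unique $r:E_*(P_2)\to A$. This makes $(P_\alpha)_{\alpha\geq2}$ a tower over $A$, with $r_{P_\alpha}s_\alpha=\id_A$. Its steps are contracting, because $s_\alpha r_{P_\alpha}$ is the identity on $s_\alpha(A)$.

The functor $E_*$ from local objects of $\Spc_{/B}$ to graded abelian groups is conservative and preserves filtered colimits. By Theorem~\ref{th:convergence}, some $s_\gamma$ is an isomorphism. This proves the first statement. If $X\to B$ is local, then $X\to P_\gamma$ is an $E_*$-equivalence between local objects of $\Spc_{/B}$, and hence an equivalence.
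\end{proof}

\begin{example}
The Morava $K$-theory spectrum $K(n)$, $n\geq1$, is its own Brown--Comenetz dual. So, taking $B=*$, we see that the $K(n)_*$-local spaces are exactly the limits of continuous towers of principal fibrations that start at a point and are classified by maps to products of spaces $\Omega^\infty\Sigma^iK(n)$.
\end{example}

\section{\bf The comonadic tower}

In the previous two sections a realization of $A$ was known in advance. In this section we use the convergence theorem to produce one.

Let $F:\CC\to\EE$ be a left adjoint between presentable $\infty$-categories. We define a continuous tower of $\infty$-categories $\EE_\alpha$ and compatible functors $F_\alpha:\CC\to\EE_\alpha$ with right adjoints $G_\alpha$. Put $\EE_0=\EE$ and $F_0=F$. Let $\EE_{\alpha+1}$ be the $\infty$-category of coalgebras over the comonad $F_\alpha G_\alpha$, and let $F_{\alpha+1}$ be the comparison functor \cite[\S4.7.3]{HA}. At limit ordinals we take limits.

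The categories $\EE_\alpha$ are locally small and cocomplete, and the forgetful functors $\EE_\alpha\to\EE$ are conservative and preserve colimits. So $F_\alpha$ preserves colimits, and $G_\alpha$ exists by the adjoint functor theorem \cite[Cor.~5.5.2.9, Rem.~5.5.2.10]{HTT}. We denote by $\EE_\infty$ the limit of the tower over all ordinals.

\begin{theorem}\label{th:descent}
If $F$ is conservative, then the induced functor $F_\infty:\CC\to\EE_\infty$ is an equivalence.
\end{theorem}

\begin{proof}
Let $A_\bullet=(A_\alpha)$ be an object of $\EE_\infty$, and put $A=A_0$. The objects $P_\alpha=G_\alpha(A_\alpha)$ represent the functors $\map_{\EE_\alpha}(F_\alpha(-),A_\alpha)$, so they form a continuous tower. The images in $\EE$ of the counits $\varepsilon_\alpha:F_\alpha(P_\alpha)\to A_\alpha$ make it a tower over $A$.

We claim that $q:P_{\alpha+1}\to P_\alpha$ is contracting. The coalgebra $A_{\alpha+1}$ has a structure morphism
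\[
\delta:A_\alpha\longrightarrow F_\alpha G_\alpha(A_\alpha)=F_\alpha(P_\alpha)
\]
with $\varepsilon_\alpha\delta\simeq\id$. Let $e:F_\alpha(P_{\alpha+1})\to A_\alpha$ be the morphism underlying $\varepsilon_{\alpha+1}$. Its adjoint is $q$. Since $e$ is a morphism of coalgebras,
\[
\delta\circ e\simeq F_\alpha G_\alpha(e)\circ F_\alpha(\eta)\simeq F_\alpha(q),
\]
where $\eta$ is the unit of the adjunction $F_\alpha\dashv G_\alpha$. Passing to $\EE$, we obtain the claim, with $s$ the image of $\delta$.

By Theorem~\ref{th:convergence}, $P_\gamma$ is a realization for a cofinal class of ordinals $\gamma$. The transition morphisms between these $P_\gamma$ are equivalences. Denote their common value by $P$. Then
\[
\map_{\EE_\infty}(F_\infty(Y),A_\bullet)\simeq\lim_\alpha\map_\CC(Y,P_\alpha)\simeq\map_\CC(Y,P),
\]
naturally in $Y$. So $F_\infty$ has a right adjoint. The image in $\EE$ of the counit $F_\infty(P)\to A_\bullet$ is $r_P$, so the counit is an equivalence. A conservative left adjoint with invertible counit is an equivalence.
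\end{proof}

\begin{corollary}
For every ring spectrum $U$, the $\infty$-category of $U_*$-local spaces is the limit of the tower of iterated categories of coalgebras starting from the $\infty$-category of left $U$-modules.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:descent} to the restriction of $U\otimes\Sigma^\infty_+$ to $L_U\Spc$.
\end{proof}

\section{\bf Representability}\label{section:representability}

In this section we prove Brown representability for the dual (Theorem~\ref{th:brown}) and its unstable counterpart (Corollary~\ref{cor:aft}).

\subsection{Cogenerators of stable \texorpdfstring{$\infty$}{infinity}-categories}

Let $\TT$ be a presentable stable $\infty$-category. By a \emph{conservative homology} on $\TT$ we mean a conservative functor
\begin{equation}
h:\TT\longrightarrow\AA
\end{equation}
to a Grothendieck abelian category that preserves filtered colimits and sends fiber sequences to exact sequences. The two main examples are:
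\begin{itemize}
\item the derived $\infty$-category $\mathsf D(\GG)$ of a Grothendieck category $\GG$, with the total cohomology functor to $\GG^\ZZ$ \cite[Prop.~1.3.5.21]{HA};
\item the $\infty$-category of $E_*$-local spectra, with $h=E_*$.
\end{itemize}

For an injective object $I$ of $\AA$, the functor $\Hom(h(-),I)$ is cohomological and sends coproducts to products. The ordinary Brown representability theorem holds in $\Ho(\TT)$, which is well generated \cite{Nee01}. So there is an object $\widetilde I$ with a natural isomorphism
\begin{equation}
\Hom(h(Y),I)\cong[Y,\widetilde I],\qquad f\mapsto\widetilde f.
\end{equation}
The assignment $I\mapsto\widetilde I$ is an additive functor to $\Ho(\TT)$ that preserves products. By naturality, if $Y'$ is the fiber of $\widetilde f$, then the image of $h(Y')\to h(Y)$ lies in the kernel of $f$.

\begin{proposition}\label{prop:cogenerator}
Let $J$ be an injective cogenerator of $\AA$. Then $\TT$ is the only stable full subcategory of $\TT$ that contains $\widetilde J$ and is closed under products.
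\end{proposition}

\begin{proof}
Given an object $X$, define a continuous tower with $Q_0=X$ as follows. Embed $h(Q_\alpha)$ in a power $I_\alpha$ of $J$, and let $Q_{\alpha+1}$ be the fiber of $Q_\alpha\to\widetilde I_\alpha$. Then $h(Q_{\alpha+1})\to h(Q_\alpha)$ is zero, so the steps are contracting over $A=0$. By Theorem~\ref{th:convergence}, some $Q_\gamma$ is zero. The cofibers of the morphisms $Q_\alpha\to X$ form a continuous tower that starts at $0$, reaches $X$ at stage $\gamma$, and has fibers $\widetilde I_\alpha$. It remains to note that a stable subcategory closed under products is closed under all small limits.
\end{proof}

For $\TT=\mathsf D(\GG)$, this says that the $K$-injective complexes form the smallest triangulated subcategory of the homotopy category of complexes that contains an injective cogenerator and is closed under products.

\subsection{Brown representability for the dual}

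\begin{theorem}\label{th:brown}
Let $\TT$ be a presentable stable $\infty$-category that admits a conservative homology $h:\TT\to\AA$. Then every homological functor $H:\Ho(\TT)\to\Ab$ that preserves products is corepresentable.
\end{theorem}

\begin{proof}
A \emph{pair} $(P,x)$ consists of an object $P$ and an element $x\in H(P)$. A morphism of pairs is a morphism in $\Ho(\TT)$ respecting the elements. Products of pairs exist. The proof consists of four steps.

(A) \emph{The homology of the representing object.} The additive functor $I\mapsto H(\widetilde I)$ on injective objects extends, by means of injective copresentations, to a left exact functor on $\AA$. The extension preserves products, because a product of injective copresentations is an injective copresentation. By the special adjoint functor theorem, there is an object $A$ of $\AA$ with a natural isomorphism
\[
\Hom(A,I)\cong H(\widetilde I).
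\]
A pair $(P,x)$ gives a transformation $\Hom(h(P),I)\to\Hom(A,I)$, $f\mapsto H(\widetilde f)(x)$, natural in $I$. By left exactness and the Yoneda lemma, it is induced by a unique morphism
\[
a_x:A\longrightarrow h(P).
\]
For a morphism of pairs $g:(Q,y)\to(P,x)$ we have $h(g)a_y=a_x$. Call a pair $(Z,z)$ \emph{minimal} if $a_z$ is an isomorphism. Since $h$ is conservative, every morphism between minimal pairs is an isomorphism.

(B) \emph{Contracting morphisms.} Given a pair $(Q,y)$, choose a morphism $f:h(Q)\to I$ to an injective object whose kernel is the image of $a_y$. Then $H(\widetilde f)(y)=0$, so $y$ lifts to an element $y'\in H(Q')$, where $Q'$ is the fiber of $\widetilde f$. We obtain a morphism of pairs
\begin{equation}\label{eq:prime}
(Q',y')\longrightarrow(Q,y)
\end{equation}
such that the image of $h(Q')\to h(Q)$ lies in the image of $a_y$.

A monomorphism $A\to I$ to an injective object corresponds to an element $w\in H(\widetilde I)$, and it factors through $a_w$. So $a_w$ is a monomorphism. Let $(B,b)\to(\widetilde I,w)$ be given by \eqref{eq:prime}. Then $h(B)\to h(\widetilde I)$ equals $a_wr_B$ for a unique $r_B:h(B)\to A$, and $r_Ba_b=\id_A$. In this way every pair $(Q,y)$ with a morphism to $(B,b)$ becomes an object over $A$ with $r_Qa_y=\id_A$. For such a pair the morphism \eqref{eq:prime} is contracting, with $s=a_y$.

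(C) \emph{Every pair receives a morphism from a minimal pair.} Replacing a pair $(P,x)$ by its product with $(B,b)$, we may assume that it has a morphism to $(B,b)$. Let $\QQQ$ be the class of morphisms $Q\to P$ such that $x$ lifts to $H(Q)$. It satisfies condition (2) of Lemma~\ref{lemma:class} by step (B). To check condition (1), take a set of morphisms $g_i:(Q_i,y_i)\to(P,x)$. Let $Q$ be the fiber of the morphism
\[
P\times\prod_iQ_i\longrightarrow\prod_iP
\]
with components $\mathrm{pr}_P-g_i\,\mathrm{pr}_i$. The element $(x,(y_i))$ lifts to $H(Q)$, and $Q\to P$ factors through every $g_i$.

By Lemma~\ref{lemma:class}, there is a tame morphism of pairs $(P_1,x_1)\to(P,x)$. Repeating the argument, we obtain a sequence of tame morphisms $(P_{n+1},x_{n+1})\to(P_n,x_n)$ with $(P_0,x_0)=(P,x)$. Its limit $Z$ is a realization by Lemma~\ref{lemma:limit}. Applying $H$ to the fiber sequence
\[
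Z\longrightarrow\prod_nP_n\xrightarrow{\ 1-\mathrm{shift}\ }\prod_nP_n,
\]
we lift the family $(x_n)$ to an element $z\in H(Z)$. Since $r_Za_z=\id_A$ and $r_Z$ is invertible, the pair $(Z,z)$ is minimal.

(D) \emph{A minimal pair $(Z,z)$ corepresents $H$.} This is the dual of the last step in Brown's argument. Let $y\in H(Y)$. By (C), there is a morphism from a minimal pair $(Z',z')$ to $(Z\times Y,(z,y))$. Its first component is an isomorphism, so there is a morphism $(Z,z)\to(Y,y)$. Thus $[Z,Y]\to H(Y)$ is surjective for every $Y$.

Suppose that $f:Z\to Y$ satisfies $H(f)(z)=0$, and let $W$ be the fiber of $f$. Then $z$ lifts to $H(W)$. By surjectivity, there is a morphism $Z\to W$ such that the composite $e:Z\to W\to Z$ fixes $z$. Then $e$ is an isomorphism and $fe=0$. Hence $f=0$.
\end{proof}

\begin{corollary}\label{cor:brown}
Brown representability for the dual holds in the derived category of every Grothendieck category, and in the homotopy category of $E_*$-local spectra for every spectrum $E$.
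\end{corollary}

\subsection{An adjoint functor theorem for local spaces}

\begin{theorem}\label{th:aft}
Let $F:\CC\rightleftarrows\EE:G$ be an adjunction between presentable $\infty$-categories with $F$ conservative. Let $H:\CC\to\Spc$ be a functor that preserves small limits. If $HG$ is corepresentable, then so is $H$.
\end{theorem}

\begin{proof}
Let $\PP$ be the $\infty$-category of pairs $(P,x)$ with $x\in H(P)$. It has small limits, which are computed in $\CC$. We need to show that it has an initial object. Let $A$ corepresent $HG$, with universal point $b\in HG(A)$. A morphism $(Q,y)\to(G(A),b)$ makes $Q$ an object over $A$, by adjunction.

Given such a pair, let $s:A\to F(Q)$ classify the image of $y$ in $HGF(Q)$. Then $r_Qs$ classifies $b$, so $r_Qs\simeq\id_A$. By the definition of $s$, we can form in $\PP$ the pullback
\[
Q'=Q\times_{GF(Q)}G(A)
\]
of the unit and $G(s)$. The morphism $F(Q')\to F(Q)$ factors through $s$, so $Q'\to Q$ is contracting.

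For a pair $(P,x)$ over $(G(A),b)$, the class of all morphisms of pairs with target $(P,x)$ therefore satisfies the conditions of Lemma~\ref{lemma:class}. Here condition (1) is provided by fiber products over $(P,x)$. Iterating and applying Lemma~\ref{lemma:limit}, we see that $(P,x)$ receives a morphism in $\PP$ from a realization.

Fix a realization $Z$ in $\PP$ over $(G(A),b)$. Every morphism $W\to Z$ in $\PP$ has a section: there is a realization $Z'\to W$, and $Z'\to Z$ is an equivalence. Now let $Y$ be an object of $\PP$, and let $S\to\map_\PP(Z,Y)$ be a map from a finite space, possibly empty. A section of the projection $Z\times_{Y^S}Y\to Z$ shows that this map factors through a point. Hence $\map_\PP(Z,Y)$ is contractible.
\end{proof}

\begin{corollary}\label{cor:aft}
For every spectrum $E$, a functor from $L_E\Spc$ to a locally small $\infty$-category has a left adjoint if and only if it preserves small limits.
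\end{corollary}

\begin{proof}
It suffices to prove that every limit-preserving functor $H:L_E\Spc\to\Spc$ is corepresentable. Apply Theorem~\ref{th:aft} to $F=E\otimes\Sigma^\infty_+:L_E\Spc\to\Sp$. The functor $HG:\Sp\to\Spc$ preserves limits, so it has the form $\Omega^\infty H'$ for an exact functor $H':\Sp\to\Sp$ that preserves products \cite[Cor.~1.4.2.23]{HA}. By Theorem~\ref{th:brown}, or by \cite{Nee98}, $\pi_0H'$ is corepresented by a spectrum $A$. The resulting transformation from the mapping spectrum functor of $A$ to $H'$ is an isomorphism on $\pi_0$ for all arguments, and hence an equivalence. So $HG$ is corepresentable.
\end{proof}

\section{\bf Appendix}

For completeness, we prove the standard fact about towers of spaces that was used in Lemma~\ref{lemma:limit}.

\begin{lemma}\label{lemma:appendix}
Let $\cdots\to\Phi_1\to\Phi_0$ be a sequence of spaces. Assume that, for every $n$ and every map $S\to\Phi_{n+1}$ from a finite space, possibly empty, the composite $S\to\Phi_n$ factors through a point. Then $\lim_n\Phi_n$ is contractible.
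\end{lemma}

\begin{proof}
Taking $S=\emptyset$, we see that every $\Phi_n$ is non-empty. Taking $S=S^0$, we see that the image of $\Phi_{n+1}$ lies in a single component $\Phi_n'$ of $\Phi_n$. These components form a tower with the same limit. The limit of a sequence of connected spaces is non-empty, so we may choose compatible base points. Taking $S=S^k$, we see that the homomorphisms $\pi_k(\Phi'_{n+1})\to\pi_k(\Phi'_n)$ are trivial for all $k\geq1$. Thus $\lim$ and $\lim^1$ of all these towers of groups are trivial, and the statement follows from the Milnor exact sequences \cite[IX.3.1]{BK}.
\end{proof}

\end{document}
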